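\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\prt}{\partial}
\newcommand{\rb}{\overline\rho}
\newcommand{\ub}{\overline u}
\newcommand{\vb}{\overline v}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title{Strong dispersive shock waves in photorefractive media:\\
jump conditions from the full Whitham system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dispersive shocks advancing into a weak background are constructed as
solutions of the full Whitham system for a generalized defocusing nonlinear
Schr\"odinger equation. Neither integrability nor the shock fitting
hypothesis is used. The velocity jump, the edge velocities, the position of
the vacuum point and the depth of the trailing soliton are expressed, with
error bounds, through one function defined by an ordinary differential
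equation. The simple-wave jump condition of the existing theory is shown to
fail at leading order unless the nonlinearity is of Kerr type. For a
photorefractive medium with a weakly saturated background, the modulation
solution of the step problem is obtained for all sufficiently high input
intensities.
\end{abstract}

\maketitle

\section{Introduction}

A bright beam in a defocusing medium spreads into its dimmer surroundings
much as a compressed gas does. Its front steepens and is replaced by an
expanding train of fringes, called a dispersive shock wave. Such shocks have
been seen in photorefractive crystals \cite{wan} and in optical fibers
\cite{xu}. When the intensity contrast is high, the shock contains a vacuum
point, at which the intensity minima reach zero.

In the approach of Gurevich and Pitaevskii \cite{gp}, a shock generated by a
step is a self-similar solution of the Whitham modulation equations
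\cite{whitham}. For the Kerr nonlinearity these equations have Riemann
invariants, and the solution is known for every contrast \cite{gk,eggk}. For
other nonlinearities one uses the fitting method of El \cite{el}. It assumes
that the self-similar solution exists, imposes the simple-wave jump condition
of Gurevich and Meshcherkin \cite{gm}, and finds the edges from two limiting
forms of the modulation system.

El, Gammal, Khamis, Kraenkel and Kamchatnov \cite{egkkk} applied this method
to photorefractive media. Their formulas agree with simulations until the
vacuum point appears, at a contrast of about four. At higher contrast their
equation for the trailing edge reaches a singular ``termination point''. The
simulated velocity jump also leaves the simple-wave curve and follows,
unexpectedly, a classical shock relation. Hoefer \cite{hoefer} attributed the
breakdown to a loss of genuine nonlinearity at the soliton edge. Fitting has
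since been extended to smooth pulses \cite{kam,ivanov} and remains the
working tool for non-integrable models (see, e.g., \cite{odp}).
Benzoni-Gavage, Mietka and Rodrigues \cite{bmr} analyzed the harmonic and
soliton limits of general modulation systems rigorously. They pointed out
that fitting extrapolates from these limits into the interior, and they posed
its validity as an open problem.

Here we solve the full modulation system in the strong-shock limit, where the
intensity ahead of the shock is small and the saturation behind it is
arbitrary. Almost all of such a shock turns out to be a rarefaction wave
carrying a weak linear wave train. The two thin layers at its edges can be
treated with uniform error bounds. In this way we prove that the shock exists
and find the law which replaces the simple-wave condition: the leading edge
velocity is asymptotically equal to the Riemann invariant $r_+$ of the flow
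behind the shock. The complete result is given by
Eqs.~(\ref{r1})--(\ref{r5}).

Several ingredients are known. The equation for the wave number of a linear
wave on a simple wave is due to El \cite{el}. Its use for wave packets, and
the fact that a variation of the wave number is transported like wave action,
are found in \cite{ceh} (see also \cite{ks}). The wave action coordinate that
we use is the one studied in \cite{bmr}. Like the theory of \cite{egkkk}, our
results concern the modulation equations. We do not prove that solutions of
the wave equation converge to them.

\section{Main equations}

A beam with one transverse coordinate $x$, propagating along $z$, obeys
\begin{equation}\label{nls}
i\psi_z+\tfrac12\psi_{xx}-f(|\psi|^2)\psi=0 .
\end{equation}
For $\psi=\sqrt\rho\exp(i\int u\,dx)$ this becomes
\begin{equation}\label{hyd}
\rho_z+(\rho u)_x=0,\qquad
u_z+\Big(\frac{u^2}2+f(\rho)+\frac{\rho_x^2}{8\rho^2}
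-\frac{\rho_{xx}}{4\rho}\Big)_x=0 .
\end{equation}
We assume that $f$ is real analytic on $\rho\ge0$, that $f(0)=0$, and that
\begin{equation}\label{hyp}
f'>0,\qquad 3f'+\rho f''>0\qquad(\rho\ge0).
\end{equation}
The photorefractive nonlinearity $f=\rho/(1+\ga\rho)$ satisfies these
conditions for every $\ga\ge0$, since
$3f'+\rho f''=(3+\ga\rho)/(1+\ga\rho)^3$. We put
\begin{equation}
F=\int_0^\rho f\,d\rho,\qquad c=\sqrt{\rho f'},\qquad
R=\int_0^\rho\frac c\rho\,d\rho,\qquad
g=(R+c)'=\frac{3f'+\rho f''}{2c}>0 .
\end{equation}
The dispersionless equations have Riemann invariants $r_\pm=u\pm R$ and
characteristic velocities $u\pm c$.

The shock moves to the right into the state $\rho^+=\delta$, $u^+=0$, and
leaves behind it a state $(\rho^-,u^-)$. The simple-wave condition of
\cite{gm,el,egkkk} asserts that
\begin{equation}\label{GM}
u^-=R(\rho^-)-R(\delta).
\end{equation}
We shall not assume it. We study the limit $\delta\to0$ at fixed $\rho^-$.

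\section{Analytical theory of a strong dispersive shock}

\subsection{Periodic waves and modulation equations}

Traveling waves of (\ref{hyd}) depend on $\theta=x-Vz$ and satisfy
\begin{equation}\label{Q}
u=V+\frac J\rho,\qquad
\rho_\theta^2=Q(\rho)\equiv8\rho\,[E-\mu\rho+F(\rho)]-4J^2 .
\end{equation}
The constants $J$, $\mu$, $E$ are the fluxes of $\rho$, $u$, $\rho u$ in the
frame of the wave. The intensity oscillates between two zeros $e_1\le e_2$
of $Q$ with period $L=2\pi/k$. With bars denoting period averages, the
Whitham system is
\begin{equation}\label{W}
\begin{aligned}
&k_z+(kV)_x=0, &&\rb_z+(V\rb+J)_x=0,\\
&\ub_z+(V\ub-\tfrac12V^2+\mu)_x=0,\qquad
&&(V\rb+J)_z+(V^2\rb+2VJ+E)_x=0 .
\end{aligned}
\end{equation}
For solutions depending on $\xi=x/z$, put $w=\xi-V$ and $\vb=\ub-V$. Then
(\ref{W}) is equivalent to
\begin{subequations}\label{S}
\begin{align}
w\,dL&=-L\,dV,\label{Sa}\\
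w\,d(L\rb)&=L\,dJ,\label{Sb}\\
w\,d(L\vb)&=L\,(d\mu-w\,dV),\label{Sc}\\
dE+2J\,dV&=w\,(\rb\,dV+dJ).\label{Sd}
\end{align}
\end{subequations}

By a dispersive shock we mean a $C^1$ solution of (\ref{S}) on
$s^-<\xi<s^+$, with nonvanishing derivative, positive amplitude and finite
period, whose parameters are continuous up to the edges. At $s^+$ it must
become a linear wave with wave number $k^+>0$, running to the right on the
state $(\delta,0)$ with group velocity $s^+$. At $s^-$ it must become a
soliton of velocity $s^-$ and depth $a^-=e_2-e_1$ on the state
$(\rho^-,u^-)$. These are the matching conditions of \cite{egkkk}.

We need parameters which remain regular at low intensity. Write
\begin{equation}
e_{1,2}=(\sqrt X\mp\sqrt Y)^2,\qquad J=(X-Y)j,\qquad j>0 .
\end{equation}
In a linear medium $X$ and $Y$ would be the intensities of two interfering
plane waves. With square brackets denoting divided differences,
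\begin{equation}
Q=(\rho-e_1)(e_2-\rho)\kappa^2,\qquad
\kappa=2\big(j^2-2\rho F[e_1,e_2,\rho]\big)^{1/2}.
\end{equation}
Indeed, this expression has the form (\ref{Q}), with $E$ and $\mu$ analytic
in $j$, $e_1+e_2=2(X+Y)$ and $e_1e_2=(X-Y)^2$. The substitution
$\rho=X+Y+h\cos\phi$, $h^2=4XY$, gives $d\theta=d\phi/\kappa$. Since
$\int_0^{2\pi}d\phi/\rho=2\pi/|X-Y|$, we obtain
\begin{equation}
L=\int_0^{2\pi}\frac{d\phi}\kappa,\qquad
L\rb=\int_0^{2\pi}\frac{\rho\,d\phi}\kappa,\qquad
L\vb=\pi\,\mathrm{sgn}J
+J\int_0^{2\pi}\frac{4F[e_1,e_2,\rho]}{j\kappa(2j+\kappa)}\,d\phi .
\end{equation}
Thus $L\vb$ jumps by $2\pi$ at a vacuum point $J=0$. From now on we add
$2\pi$ to it when $J<0$, that is, we replace $\ub$ by $\ub+k$ there. This
merely adds the first equation of (\ref{W}) to the third, and it makes
(\ref{S}) regular at the vacuum point. The integrals are even in $h$. Hence
all densities and fluxes are analytic in $(X,Y,j,V)$ near every point with
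$Y=0$, $X\ge0$, $j>c(X)$, including $X=0$.

The wave action $N$ and the integral $W$ are defined by
\begin{equation}
N=\frac{\rb\,\vb-J}{k},\qquad dW=L\,(dE-\rb\,d\mu-\vb\,dJ),
\end{equation}
where $W=\oint\sqrt Q\,d\rho/4\rho$ for $J>0$, and $W$ is continued
analytically by means of its differential. Equations
(\ref{Sb})--(\ref{Sd}) give $w\,d(kN)=2kN\,dV-dW/L$. Therefore (\ref{Sd})
may be replaced by
\begin{equation}\label{act}
\xi\,dN=d\big(VN-W/2\pi\big).
\end{equation}

On $Y=0$ we have a linear wave running to the left relative to the flow:
\begin{equation}\label{lin}
\rb=X,\qquad j=\sqrt{c^2+k^2/4},\qquad \Omega\equiv kV=k(\ub-j).
\end{equation}
For small $Y$ the variance of $\rho$ is $2XY+O(Y^2)$, and
\begin{equation}\label{NY}
N=2jY/k+O(Y^2),\qquad W=\pi kY+O(Y^2).
\end{equation}
These expansions are immediate for $X>0$ and extend to $X=0$ by analyticity.
It follows that $\bU=(\rb,\ub,k,N)$ is a system of analytic coordinates near
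$Y=0$. The flux in (\ref{act}) is $N$ times an analytic function, equal at
$N=0$ to the group velocity $v_g=\prt_k\Omega=\ub-j-k^2/4j$.

The system (\ref{S}) now reads $(\mathcal A(\bU)-\xi)\,d\bU=0$ with an
analytic matrix $\mathcal A$. At $N=0$ the fluxes of $\rb$, $\ub$, $k$ are
$\rb\,\ub$, $\ub^2/2+f(\rb)$, $\Omega$. So $\mathcal A$ is block triangular
there, and
\begin{equation}\label{char}
\det(\mathcal A-\xi)=\big[(\xi-\ub)^2-c^2(\rb)\big](\xi-v_g)^2 .
\end{equation}
A change of $k$ alone is an eigenvector for the eigenvalue $v_g$.

\subsection{Linear waves on a rarefaction wave}

Take $N=0$ and the rarefaction wave $\ub=\mathrm{const}-R(\rho)$,
$\xi=\ub-c(\rho)$, where $\rho=\rb$. The remaining equation,
$\xi\,dk=d\Omega$, does not contain the constant. We solve it with $k=0$ at
a prescribed intensity $\sigma>0$:
\begin{equation}\label{ode}
\frac{d(k^2)}{d\rho}=-\frac{8c\,(j+c)}{2j+c}\Big(\frac j\rho+c'\Big),
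\qquad j=\sqrt{c^2+k^2/4},\qquad k|_{\rho=\sigma}=0 .
\end{equation}
Up to the reflection $x\to-x$, this is El's equation \cite{el,egkkk}. Its
right-hand side is negative, because $j/\rho+c'\ge g$. It is bounded in
modulus by $C(1+k^2)/\sqrt\rho$, so the solution exists down to $\rho=0$. In
the variable $\sqrt\rho$ the equation is analytic there. We define
\begin{equation}\label{K}
K(\sigma)=k(0;\sigma).
\end{equation}

At $\rho=\sigma$ the equation is analytic in $k^2$, and
$\prt_\sigma k^2=-\prt_\rho k^2=16cg/3$. The function $\prt_\sigma k^2$
satisfies a homogeneous linear equation and so stays positive. Hence $K$ is
analytic and $K'>0$. We may therefore label the solutions by $K$ and put
\begin{equation}\label{H}
H(\rho)=\Big(\frac\rho j\,\frac{\prt k^2}{\prt K}\Big)^{1/2},\qquad
H^2(\sigma)=\frac{16\,\sigma g(\sigma)}{3K'(\sigma)} .
\end{equation}
Let $\Gamma$ denote the solution
\begin{equation}
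N=0,\qquad \ub=K(\sigma)-R(\rho),\qquad \xi=\ub-c(\rho),\qquad
k=k(\rho;\sigma),\qquad 0\le\rho<\sigma .
\end{equation}
We shall show that $\Gamma$ is the limit of a dispersive shock as
$\delta\to0$.

\subsection{Dispersive shock wave}

\subsubsection{Leading edge and main part of the shock}

Fix $\sigma$ and a compact arc of $\Gamma$ beginning at $\rho=0$. Let
$\Sigma$ be the set $\det(\mathcal A(\bU)-\xi)=0$ in the space $(\bU,\xi)$.
We first show that, near this arc, (\ref{S}) defines an analytic vector field
on $\Sigma$.

On $\Gamma$ we have $\xi-v_g=j-c+k^2/4j>0$. By (\ref{char}), $\xi$ is a
simple eigenvalue when $\rho>0$, and its eigenvector gives the field. At the
end point $\bU_0=(0,K,K,0)$, $\xi=K$, the eigenvalues $\ub\pm c$ merge. The
matrix $\mathcal A-\xi$ still has rank three there, because $f'(0)\ne0$. Near
this point
\begin{equation}
\det(\mathcal A-\xi)=\big[(\xi-\lambda(\bU))^2-\Delta(\bU)\big]
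\times(\text{a nonvanishing factor}),
\end{equation}
with analytic $\lambda$ and $\Delta$. On $N=0$ they are $\lambda=\ub$ and
$\Delta=Xf'(X)$.

The reflection $x\to-x$ interchanges $X$ and $Y$. Applying it to
(\ref{char}), we see that on $X=0$, $Y>0$ the eigenvalues are
$V-j\pm c(Y)$ and the double eigenvalue $V+k^2/4j$. The latter has an
eigenvector tangent to $X=0$. Since $V=j=K/2$ at $\bU_0$, it is the double
eigenvalue that lies near $K$. Consequently $\Delta$ vanishes on $X=0$, and
$\Delta/X$ is analytic and equals $f'(0)$ at $\bU_0$.

Thus $\Sigma$ is an analytic manifold with coordinates $(t,Y,j,V)$, where
$\xi=\lambda-t$ and $\Delta=t^2$. A suitable column of the adjugate of
$\mathcal A-\xi$ is a nonzero analytic null vector $\mathbf r$ on $\Sigma$.
The corresponding rate of change of $t$ is $d\Delta(\mathbf r)/2t$. This is
analytic, because $\mathbf r$ is tangent to $X=0$ when $t=0$. On $N=0$ we may
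normalize $\mathbf r$ by $(d\rb,d\ub)=(t,-f')$, and then
\begin{equation}\label{dt}
dt=\tfrac12(f'+\rho f''),\qquad d\xi=-\tfrac12(3f'+\rho f'')\ne0 .
\end{equation}
We have obtained an analytic vector field near the whole arc. It can be
normalized by $d\xi=-1$, and $\Gamma$ is one of its trajectories.

Now start a trajectory at
\begin{equation}\label{start}
t=0,\qquad Y=\delta,\qquad V=j=\sqrt{c^2(\delta)+K^2(\sigma)/4}.
\end{equation}
This point is the right-running linear wave with $k^+=K(\sigma)$ on the state
$(\delta,0)$. The value of $\xi$ there is its group velocity,
\begin{equation}\label{splus}
s^+=j+K^2/4j=K(\sigma)+O(\delta).
\end{equation}
At the same point $\vb=k-j$, so that $N=\delta$. The trajectory is analytic
in $(s^+-\xi,\sigma,\delta)$ and reduces to $\Gamma$ at $\delta=0$. For small
$\delta$ it therefore follows the chosen arc within $O(\delta)$. We have
$X>0$ after the start. Also $Y>0$, since (\ref{act}) is a regular homogeneous
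linear equation for $N$ along the trajectory. So the trajectory consists of
periodic waves of positive amplitude.

The ratio $N/\delta$ is analytic. Its value $\mathcal N$ at $\delta=0$ solves
$\xi\,d\mathcal N=d(v_g\mathcal N)$ with $\mathcal N=1$ at $\rho=0$.
Differentiation of $\xi\,dk=d\Omega$ shows that $\prt k/\prt K$ solves the
same problem, so $\mathcal N=\prt k/\prt K$. By (\ref{NY}) and $h^2=4XY$,
\begin{equation}\label{hH}
h=\sqrt\delta\,H(\rho)\,[1+O(\delta)]
\end{equation}
on compact subintervals of $(0,\sigma)$, and this estimate may be
differentiated.

\subsubsection{Vacuum point}

The flux $J$ vanishes where $X=Y$. Since $Y=O(\delta)$, this can happen on
the arc only near its beginning. There
\[
\sqrt X=\frac{t}{\sqrt{f'(0)}}\,[1+O(t+\delta)],\qquad
\sqrt Y=\sqrt\delta\,[1+O(t+\delta)],
\]
with analytic brackets. The difference $\sqrt X-\sqrt Y$ is increasing and
has one zero, at $t=c(\delta)+O(\delta)$. By (\ref{dt}),
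$d\xi/dt=-3+O(t+\delta)$. The vacuum point thus moves with velocity
$s^+-3c(\delta)+O(\delta)$. Behind it $J>0$.

\subsubsection{Trailing edge}

As $\rho\to\sigma$, a third zero $e_3$ of $Q$ approaches $e_1$ and $e_2$, and
the oscillations cease to be linear. We need a form of (\ref{S}) which is
uniform from the harmonic limit to the soliton limit. Put
\begin{equation}
e_{1,2}=e\mp h,\qquad e_3=e+\ep,\qquad n=h/\ep,\qquad \nu=1-n^2 .
\end{equation}
Here $e$ lies in a fixed compact neighborhood of $\sigma$ in $(0,\infty)$,
$\ep$ is small, and $n=1$ is the soliton limit. Interpolation of $8\rho F$ at
the three zeros gives
\begin{equation}
Q=(\rho-e_1)(\rho-e_2)(\rho-e_3)G,\qquad G=8(\rho F)[e_1,e_2,e_3,\rho],
\qquad J^2=2e_1e_2e_3F[e_1,e_2,e_3].
\end{equation}
When all arguments equal $e$, we have
\begin{equation}\label{diag}
G=G_0\equiv\tfrac83cg,\qquad J=ec,\qquad \prt J/\prt e_i=\tfrac13eg .
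\end{equation}
The last formula follows from the symmetry of $J$ and from
$(\rho c)'=\rho g$.

We begin by recombining the equations. Let $r$ be any positive function of
the wave parameters and let $v=J/r$. In view of (\ref{Sa}), Eqs.~(\ref{Sb})
and (\ref{Sc}) can be written as
\[
dJ+r\,dV=w\,dr+\frac wL\,d[L(\rb-r)],\qquad
d\mu+v\,dV=w\,d(V+v)+\frac wL\,d[L(\vb-v)] .
\]
Multiply them by $v$ and $r$, respectively, and subtract them from
(\ref{Sd}). With $Z=L\,\overline{(\rho-r)^2/\rho}$ we have
$rL(\vb-v)+vL(\rb-r)=vZ$, and the result is
\begin{equation}\label{Rr}
\frac{(dQ)(r)}{8r}=\frac wL
\Big\{L(\rb-r)\,d(V+v)+L(\vb-v)\,dr-d(vZ)\Big\}.
\end{equation}
Here $(dQ)(\rho)=8(\rho\,dE-\rho^2d\mu-J\,dJ)$ is the variation at fixed
argument. Equations (\ref{Sa}), (\ref{Sb}) and (\ref{Rr}) for two different
values of $r$ are equivalent to (\ref{S}). We choose $r=e_3$ and $r=e$.

Next we describe the averages. Let $\rho=e+h\cos\phi$ and $D=1-n\cos\phi$,
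so that $e_3-\rho=\ep D$ and $d\theta=(\ep DG)^{-1/2}d\phi$. The integrals
$I_l(n)=\int_0^{2\pi}D^{l-1/2}d\phi$ satisfy
\begin{equation}\label{rec}
nI_l'=(l-\tfrac12)(I_l-I_{l-1}),\qquad
(2l+1)I_{l+1}=4lI_l-(2l-1)\nu I_{l-1}.
\end{equation}
The second identity comes from integrating the derivative of
$D^{l-1/2}\sin\phi$. Define
\begin{equation}
\tau=\nu I_0/I_1,\qquad \beta=(1-\tau)/n^2 .
\end{equation}
Then $\nu I_{-1}=I_1$ and $3I_2=(4-\tau)I_1$. The inequalities
$I_1\le2\pi\le I_0$ and $I_0^2\le I_{-1}I_1$ give $\nu\le\tau\le\sqrt\nu$.
So $\tau$ and $\beta$ are continuous on $[0,1]$ with values in $[0,1]$. They
are smooth for $n<1$, and analytic in $n^2$ near $n=0$. From (\ref{rec}) we
also get
\begin{equation}\label{tau}
2n\nu\tau'=(1-\tau)^2-n^2(1+2\tau)\le0 .
\end{equation}

Say that a function is of type $i$ if it is a series $\sum_{l\ge i}a_lI_l$
whose coefficients are analytic in $(e,\ep,n^2)$ and decrease geometrically,
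with a ratio that is small for small $\ep$. If $\Psi$ is analytic in
$(\rho,e,\ep,h^2)$, then $\int\Psi D^{i-1/2}d\phi$ is of type $i$, as one sees
by expanding $\Psi$ in powers of $\rho-e_3=-\ep D$. In particular:
\begin{itemize}
\item $\ep^{1/2}L$ and $\ep^{1/2}L\rb$ are of type 0;
\item for $r=e_3$, the functions $\ep^{-1/2}L(\rb-r)$,
$\ep^{-1/2}L(\vb-v)$ and $\ep^{-3/2}Z$ are of types 1, 1 and 2;
\item for $r=e$, the same three functions are of type 0 and vanish at $n=0$.
\end{itemize}
The operator $n\prt_n$ lowers the type by one. By (\ref{rec}), $I_l/I_1$ for
$l\ge1$ is affine in $\tau$, with coefficients that are polynomials in $\nu$
and grow at most geometrically with $l$. Hence a function of type 1 divided
by $I_1$ has the form $A+B\tau$, with $A$ and $B$ analytic in $(e,\ep,n^2)$.
The same holds for a function of type $-1$ multiplied by $\nu/I_1$. If
$A+B\tau$ vanishes at $n=0$, its quotient by $n^2$ is $(A+B)/n^2-B\beta$,
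which is analytic in $(e,\ep,n^2,\beta)$.

We take as unknowns the quantities $p$, $q$, $m$, $\omega$ defined by
\begin{equation}\label{unk}
p=\frac{d\ep}{de},\qquad q=\ep\,\frac{d\ln h}{de},\qquad m=\frac{dV}{de},
\qquad \frac wL=\omega\,\frac{g\sqrt{G_0}}3\,\frac{\ep^{3/2}\nu}{I_1},
\end{equation}
with $g$ and $G_0$ evaluated at $e$. On functions of $(e,\ep,n)$ we have
$\ep\,d/de=\ep\prt_e+p\,\ep\prt_\ep+(q-p)\,n\prt_n$. Moreover,
\[
(dQ)(e_3)=-\ep^2\nu\,G(e_3)(1+p)\,de,\qquad
(dQ)(e)=\ep^2n^2\big[(2q+1+p)G(e)\,de+\ep\,(dG)(e)\big].
\]
Divide (\ref{Sa}) and (\ref{Sb}) by $L$. Divide (\ref{Rr}) by $\ep^2\nu$ when
$r=e_3$, and by $\ep^2n^2$ when $r=e$. By the preceding paragraph, we obtain
four polynomial equations for $(p,q,m,\omega)$ whose coefficients are
analytic in $(e,\ep,n^2,\beta)$. This includes $\ep=0$, $n=0$ and $n=1$.

It remains to solve these equations at $\ep=0$. Equations (\ref{Sa}) and
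(\ref{Sb}) give $dJ+e\,dV=0$, or, by (\ref{diag}),
\begin{equation}\label{L0}
m=-\tfrac13g\,(3+p).
\end{equation}
It follows that $d(V+v)=-(c/e)\,dr$. Also $\vb-v=-(c/e)(\rb-r)$ to leading
order. The braces in (\ref{Rr}) thus reduce to
$-(c/e)G_0^{-1/2}(2M_1dr+dM_2)$, where
\[
(M_1,M_2)=(-\ep^{1/2}I_1,\ \ep^{3/2}I_2)\ \ \text{for } r=e_3,\qquad
(M_1,M_2)=(\ep^{1/2}(I_0-I_1),\ \ep^{3/2}T)\ \ \text{for } r=e,
\]
and $T=I_0-2I_1+I_2$. From (\ref{rec}),
\[
\frac\nu{I_1}(I_0-I_1)=n^2(1-\beta),\qquad
\frac\nu{I_1}\,nT'=n^2\,\frac{1+\tau}2,\qquad
\frac\nu{I_1}\Big(\frac32T-nT'\Big)=n^2\Big(\frac12-\beta\Big).
\]
Equation (\ref{Sa}) and the two equations (\ref{Rr}) now become
\begin{equation}\label{L1}
\begin{gathered}
\omega\,[(1-\tau)q-p]=2(3+p),\qquad
\omega\,[(1-\tau)q-p-4]=2(1+p),\\
2q+1+p+\omega\big[2(1-\beta)+(\tfrac12-\beta)p+\tfrac12(1+\tau)q\big]=0 .
\end{gathered}
\end{equation}
The difference of the first two is $4\omega=4$. The others then read
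\[
3(p+2)-(1-\tau)q=0,\qquad (3-2\beta)(p+2)+(5+\tau)q=0,
\]
with determinant $18-2\beta(1-\tau)\ge16$. So
$(p,q,m,\omega)=(-2,0,-g/3,1)$ is a nondegenerate solution for every
$n\in[0,1]$.

By the implicit function theorem and compactness, for $\ep$ below some
$\ep_1>0$ there is exactly one solution in a fixed neighborhood of these
values. It has the form
\begin{equation}\label{layer}
\frac{d\ep}{de}=-2+\ep\Phi_1,\qquad \frac{d\ln h}{de}=\Phi_2,\qquad
\frac{dV}{de}=-\frac g3+\ep\Phi_3,\qquad
w=\frac g3\,\ep\tau+\ep^2\Phi_4 ,
\end{equation}
where the $\Phi_i$ are analytic in $(e,\ep,n^2,\beta)$ near the compact set
of values of these arguments. These equations are exact.

Finally, $\xi=V+w$ must be monotone along a solution. Since
$|n\beta'|\le C(1+|n\tau'|)$, differentiation gives
\begin{equation}\label{mono}
\frac{d\xi}{de}=-\frac g3\,(1+2\tau-2n\tau')+O(\ep)\,(1+|n\tau'|).
\end{equation}
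By (\ref{tau}), this is negative for all $0<n<1$ if $\ep_1$ is small enough.

\subsubsection{Matching}

On $\Gamma$ we have $e=\rho$, $k^2=\ep G(e)$, $V=K-R-j$ and $w=j-c$. These
relations define functions $\ep_0(e)$ and $V_0(e)$, analytic through
$e=\sigma$. From $\prt_\rho k^2=-16cg/3$ at $\sigma$ we find
\[
\ep_0(\sigma)=0,\qquad \ep_0'(\sigma)=-2,\qquad V_0'(\sigma)=-g/3,\qquad
w=g\ep_0/3+O(\ep_0^2).
\]
The function $H$ is analytic and positive near $\sigma$. Fix $e_*<\sigma$
close to $\sigma$. On any compact part of $[e_*,\sigma)$, and for small
$\delta$, the trajectory issuing from (\ref{start}) has $(p,q,m,\omega)$
close to $(-2,0,-g/3,1)$; for $q$ this follows from (\ref{hH}). The
trajectory therefore satisfies (\ref{layer}). Letting $\delta\to0$, we see
that $(\ep_0,H,V_0)$ solves (\ref{layer}) with $n$ set to zero in the
$\Phi_i$. By analyticity this remains true slightly beyond $\sigma$.

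Continue the trajectory from $e_*$ by means of (\ref{layer}). Then $\ep$
decreases at a rate between 1 and 3, while $h$ stays between two constant
multiples of $\sqrt\delta$. So $n$ increases and reaches 1 at some $e=e^-$.
There $e_2=e_3$, $L=\infty$ and $w=0$, and the averages tend to the
background values of a soliton. Together with (\ref{mono}), this shows that
we have constructed a dispersive shock.

To locate its end, note that each $\Phi_i$ differs from its value at $n=0$ by
$O(n^2)$. Since $n=h/\ep$ and $\ep\ge h$,
\[
\int_{e_*}^{e^-}\ep n^2de=O(\ell),\qquad
\int_{e_*}^{e^-}n^2de=O(\sqrt\delta),\qquad \ell\equiv\delta|\ln\delta| .
\]
Gronwall's inequality now gives
\[
\ep=\ep_0(e)+O(\ell),\qquad V=V_0(e)+O(\ell),\qquad
h=\sqrt\delta\,H(e)\,[1+O(\sqrt\delta)] .
\]
The first estimate and $\ep>0$ keep $e$ below $\sigma+O(\ell)$, so the
comparison is valid up to $e^-$. At that point $\ep=h$, and hence
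$e^-=\sigma-h/2+O(\ell)$. Using $a^-=2h$, $\rho^-=e^-+h$ and $s^-=V$, we get
\begin{equation}\label{end}
a^-=2\sqrt\delta\,H(\sigma)+O(\delta),\qquad
\rho^-=\sigma+\frac{a^-}4+O(\ell),\qquad
s^-=(K-R-c)(\sigma)+\frac{ga^-}{12}+O(\ell).
\end{equation}
By (\ref{diag}), $u^--s^-=J/\rho^-=c(\rho^-)-ga^-/3+O(\delta)$. As
$(R+c)'=g$, the terms containing $a^-$ cancel in the combination
\begin{equation}\label{inv}
u^-+R(\rho^-)=K(\sigma)+O(\ell).
\end{equation}

Any dispersive shock with the same $\delta$ and $k^+$ coincides with this
one. Indeed, it starts at (\ref{start}) and is a trajectory of the same
vector field on $\Sigma$. Being $C^1$, it cannot afterwards leave the locally
unique branch (\ref{layer}).

We also need to know that $\sigma$ is determined by $\rho^-$. Let $\sigma$
vary in a small complex disk centered on the real axis, independent of
$\delta$. Start (\ref{layer}) at the point where $n=b\sqrt\delta$, with $b$
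large and fixed. This point is holomorphic in $\sigma$, because
$n^2/\delta=H^2/\ep_0^2+O(\delta)$ is analytic and has nonzero derivative in
$e$. Take the real variable $n\in[b\sqrt\delta,1]$ as the independent one.
Then
\[
\frac{d\ln\ep}{d\ln n}=-1+O(\ep),\qquad \frac{de}{d\ln n}=O(\ep).
\]
So $|\ep|$ decreases at least as fast as $n^{-1/2}$, and $e$ stays in the
domain of analyticity. The end state is therefore holomorphic in $\sigma$ and
bounded uniformly in $\delta$. Since $\rho^-\to\sigma$ on the real axis,
Vitali's theorem gives $d\rho^-/d\sigma\to1$.

\subsubsection{Parameters of the shock}

We can now eliminate $\sigma$ from (\ref{splus}), (\ref{end}) and
(\ref{inv}), using (\ref{H}). This proves our main result.

\medskip
\noindent\textbf{Theorem.} \emph{Let $f$ be analytic and satisfy (\ref{hyp}).
Let $\mathcal B$ and $\mathcal B'$ be compact intervals in $(0,\infty)$, with
$\mathcal B$ interior to $\mathcal B'$. For all sufficiently small $\delta$
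and every $\rho^-\in\mathcal B$, the Whitham system has exactly one
dispersive shock with front state $(\delta,0)$, rear intensity $\rho^-$ and
$k^+\in K(\mathcal B')$. It has exactly one vacuum point, of velocity $s_v$,
and}
\begin{align}
a^-&=8\Big(\frac{\delta\,\rho^-g}{3K'}\Big)^{1/2}+O(\delta),\label{r1}\\
s^+&=K-\tfrac14K'a^-+O(\delta|\ln\delta|),\label{r2}\\
u^-&=s^+-R+O(\delta|\ln\delta|),\label{r3}\\
s^-&=u^--c+\tfrac13ga^-+O(\delta),\label{r4}\\
s_v&=s^+-3c(\delta)+O(\delta).\label{r5}
\end{align}
\emph{Here $K$ is defined by (\ref{ode}), (\ref{K}), and functions without an
argument are evaluated at $\rho^-$.}
\medskip

The proof involves only a bounded range of intensities. Its constants are
uniform when $f$ depends analytically on a parameter in a compact interval.
The shock satisfies the ordering conditions of \cite{egkkk}, namely
$u^--c<s^-<u^-+c$, $s^+>c(\delta)$ and $s^+>s^-$.

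For $f=\rho$, Eq.~(\ref{ode}) gives $k^2=16(\sigma-\sqrt{\sigma\rho})$ and
$K=4\sqrt\sigma$. The main terms of (\ref{r1})--(\ref{r4}) become
\[
a^-=4\sqrt{\delta\rho^-},\qquad s^+=4\sqrt{\rho^-}-2\sqrt\delta,\qquad
u^-=2\sqrt{\rho^-}-2\sqrt\delta,\qquad s^-=\sqrt{\rho^-}.
\]
They agree with the exact solution \cite{gk,eggk} within the stated errors.

\subsection{Failure of the simple-wave condition}

As $\delta\to0$ we have $u^-\to K-R$, whereas (\ref{GM}) gives $u^-\to R$.
The two agree only if $K=2R$. In the variable $R$, Eq.~(\ref{ode}) is
\begin{equation}\label{odeR}
-\frac{d(k^2)}{dR}=4(j+c)\,\frac{2j+2c\,c_R}{2j+c},\qquad
c_R\equiv\frac{dc}{dR}=\frac12+\frac{\rho f''}{2f'} .
\end{equation}
Suppose that $f''<0$ on $(0,\sigma)$. Then $c_R<1/2$ and $c<R/2$, so the
right-hand side is less than $2(\sqrt{R^2+k^2}+R)$. The equation with this
larger right-hand side, which increases with $k^2$, has the solution
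$k^2=4R(\sigma)[R(\sigma)-R]$. Comparing the two solutions down to $R=0$, we
obtain
\begin{equation}\label{K2R}
K(\sigma)<2R(\sigma).
\end{equation}
If $f''>0$, all the inequalities are reversed. An analytic $f$ that is not
linear has $f''$ of one strict sign on some interval $(0,\sigma)$. Therefore
\emph{strong shocks obey (\ref{GM}) at leading order for all $\rho^-$ if and
only if $f$ is linear.} For the photorefractive nonlinearity with $\ga>0$,
the condition fails at every $\rho^-$.

The fitting rule for the leading edge is $k^+=k(\delta;\rho^-)$, which tends
to $K(\rho^-)$ and so lies in the uniqueness range of the theorem. When
(\ref{K2R}) holds and $\delta$ is small, no dispersive shock can satisfy both
this rule and (\ref{GM}).

\section{Strong shocks in a photorefractive medium}

\subsection{Velocity jump}

For $f=\rho/(1+\ga\rho)$ we have $c=\sqrt\rho/(1+\ga\rho)$ and
$R=2\ga^{-1/2}\arctan\sqrt{\ga\rho}$. In terms of $y=1+j/c\ge2$,
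Eq.~(\ref{ode}) becomes
\begin{equation}\label{y}
\frac{d}{d\rho}\ln(y\sqrt\rho)=\frac\ga{1+\ga\rho}\,\frac{2y-3}{2y-1},\qquad
y(\sigma)=2,\qquad K(\sigma)=2\lim_{\rho\to0}y\sqrt\rho .
\end{equation}
By scaling, $K(\rho)=\ga^{-1/2}K_1(\ga\rho)$, where $K_1$ corresponds to
$\ga=1$. The limiting jump condition is
\begin{equation}\label{U}
\sqrt\ga\,u^-=U(\ga\rho^-),\qquad U(\sigma)=K_1(\sigma)-2\arctan\sqrt\sigma .
\end{equation}

We set $\ga=1$ for the rest of this subsection. The last fraction in the
differential equation (\ref{y}) lies in $[1/3,1)$, so
\begin{equation}\label{b1}
4\sqrt\sigma\,(1+\sigma)^{-1}\le K_1(\sigma)\le
4\sqrt\sigma\,(1+\sigma)^{-1/3}.
\end{equation}
For a uniform upper bound, consider $\hat y=(25/4+4/\rho)^{1/2}>5/2$. Direct
calculation gives
\[
\frac{2\hat y-3}{2\hat y-1}-(1+\rho)\frac d{d\rho}\ln(\hat y\sqrt\rho)
=\frac{(2\hat y-3)(2\hat y-5)(14\hat y-15)}{128\,\hat y^2(2\hat y-1)}>0 .
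\]
Hence $y$, which starts below $\hat y$, cannot reach it as $\rho$ decreases.
Thus $K_1\le4$.

For a lower bound we use $c_R=\frac12\cos R>-\frac12$ in (\ref{odeR}). With
$\alpha=j/c$,
\[
-\frac{dk}{dR}\ge\sqrt{\frac{\alpha+1}{\alpha-1}}\;\frac{2\alpha-1}{2\alpha+1}
=\Big[1+\frac2{(\alpha-1)(2\alpha+1)^2}\Big]^{1/2}>1 .
\]
Integration gives $U>0$. Since $k\le4$, the quantity $\alpha$ is bounded on
$1/2\le\rho\le1$, uniformly in $\sigma\ge1$. So $U$ is bounded away from zero
as $\sigma\to\infty$, and
\begin{equation}\label{Kinf}
\pi<K_1(\infty)\le4,\qquad 0<U(\infty)\le4-\pi<0.86 .
\end{equation}

Finally, take $\sigma=1$. Then $y\le2/\sqrt\rho$, which implies
$(2y-3)/(2y-1)\le1-\sqrt\rho/2$. Integrating (\ref{y}), we get
$K_1(1)\ge2\exp(1-\pi/4)$ and $U(1)>0.9$.

Thus \emph{the limiting velocity jump is not monotone in $\rho^-$, and it
attains its maximum at a finite intensity.} The simple-wave condition gives
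instead a function increasing to $\pi$. At high saturation it overestimates
the jump by a factor greater than $3.6$.

\subsection{Decay of a step}

We return to the units of \cite{egkkk}, in which $\rho^+=1$. Dividing
intensities by a constant $\rho_*$ and velocities by $\sqrt{\rho_*}$ replaces
$\ga$ by $\ga\rho_*$ and gives $\delta=1/\rho_*$. Take $\rho_*=\rho^-$. For
any fixed $M$, the theorem then applies uniformly to all large $\rho^-$ with
$\ga\rho^-\le M$. Formulas (\ref{r1})--(\ref{r5}) hold with $\delta=1$ in
their main terms. The errors are $O(\ln\rho^-/\sqrt{\rho^-})$ in the
velocities and $O(1)$ in $a^-$, which is of order $\sqrt{\rho^-}$.

Consider the initial step $u=0$, with $\rho=\rho_0$ for $x<0$ and $\rho=1$
for $x>0$. Define $\sigma$ by
\begin{equation}\label{sig}
K(\sigma)=R(\rho_0)=\frac2{\sqrt\ga}\arctan\sqrt{\ga\rho_0}.
\end{equation}
By (\ref{Kinf}), this equation is solvable for every $\rho_0$, and
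$\ga\sigma<K_1^{-1}(\pi)$. The inequalities $K(\sigma)\le4\sqrt\sigma$ and
$R(\rho_0)\ge2\sqrt{\rho_0/(1+\ga\rho_0)}$ give
$1/\sigma\le4(\ga+1/\rho_0)$. So our construction, with $\rho_*=\sigma$,
applies uniformly when $\ga+1/\rho_0$ is small.

The rarefaction wave on the left requires $u^-+R(\rho^-)=R(\rho_0)$. By
(\ref{inv}), $K'>0$ and continuity, this holds for a shock whose parameter
differs from (\ref{sig}) by $O(\ln\sigma)$. Since $U>0$, and
$U(\sigma)\sim2\sqrt\sigma$ at zero, we have $u^->0$ and hence
$\rho^-<\rho_0$. The rarefaction wave occupies
$-c(\rho_0)<\xi<u^--c(\rho^-)$. By (\ref{r4}), it is separated from the shock
by a plateau of positive width.

We conclude that \emph{whenever $\ga+1/\rho_0$ is below an absolute constant,
the step problem has a modulation solution consisting of a rarefaction wave,
a plateau and a dispersive shock with one vacuum point.} There is no
restriction on $\ga\rho_0$. For this solution
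\begin{equation}\label{step}
s^+=\frac2{\sqrt\ga}\arctan\sqrt{\ga\rho_0}
+O\Big(\frac{\ln\sigma}{\sqrt\sigma}\Big),\qquad
\rho^-=\sigma+2\Big(\frac{\sigma g(\sigma)}{3K'(\sigma)}\Big)^{1/2}
+O(\ln\sigma),
\end{equation}
and the other parameters follow from (\ref{r1})--(\ref{r5}). The main term of
$s^+$ is the front velocity of a beam spreading into a dark region, as one
would expect for a vanishing background.

\subsection{Comparison with the fitting theory}

In the same limit, the fitting theory gives $2R(\rho^-)=R(\rho_0)$ and
$s^+=K(\rho^-)$ at leading order. By (\ref{K2R}), it underestimates both the
plateau intensity and the leading edge velocity. The relative errors do not
vanish as $\ga\to0$ at fixed $\ga\rho_0$.

For the trailing edge, fitting uses the differential equation in (\ref{y})
with $y=2$ at $\rho=1$, integrated toward larger $\rho$. The termination
point of \cite{egkkk} is $y=1/2$. While $y>1/2$ we have
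$y\sqrt\rho\le2(1+\ga\rho)/(1+\ga)$. For $0<\ga\le0.01$, termination
therefore occurs at $\rho^-\le25$. Our shocks exist far beyond this value,
and (\ref{dt}) and (\ref{mono}) show that $\xi$ is strictly monotone along
them. Termination of the fitting equation thus does not imply that a
single-phase shock is absent.

The classical shock relation reported in \cite{egkkk} tends, in our limit, to
$\sqrt\ga\,u^-=[2\ga\rho^-/(1+\ga\rho^-)]^{1/2}$. By (\ref{b1}) and
(\ref{Kinf}), this curve lies below (\ref{U}) for small $\ga\rho^-$ and above
it for large $\ga\rho^-$. It is therefore not the jump condition of these
shocks, but the two curves cross. The crossing may account for the agreement
seen in \cite{egkkk}. We do not claim this, since those simulations need not
lie in our asymptotic range.

\section{Conclusion}

We have constructed strong dispersive shocks of a non-integrable Whitham
system from the harmonic edge, through the vacuum point, to the soliton edge.
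Their parameters are given by (\ref{r1})--(\ref{r5}), with velocity errors of
order $\delta|\ln\delta|$. The simple-wave condition is replaced by the
asymptotic relation $u^-+R(\rho^-)=s^+$, together with formula (\ref{r2}) for
$s^+$. In a photorefractive medium the limiting velocity jump is smaller than
the simple-wave one and is not monotone in the intensity. For a weakly
saturated background, the step problem has a modulation solution at
arbitrarily high input intensity.

The thresholds in our statements are not explicit, and moderate contrasts are
not covered. The construction uses only the characteristic family along which
the shock varies. Hyperbolicity of the whole system along the shock, and the
stability of the shock, have not been examined here.

\end{document}
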